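\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\Bij}{\mathbf{Bij}}
\newcommand{\Gr}{\mathbf G}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\ax}[1]{\textup{\texttt{(#1)}}}

\title{Categorified modular operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We define categorified modular operads, with units, colours and operations of all arities, by twenty coherence conditions. We prove that two canonical arrows are equal in every such operad if and only if they induce the same morphism of graphs. This extends the coherence theorem of Curien and Obradovi\'c for categorified cyclic operads from trees to all connected graphs, and supplies a hypothesis that their theorem needs in the presence of constants. A single condition suffices for the units. Neither this condition nor any of the eleven conditions involving three edges can be omitted. Finally, we characterize the categorified cyclic and modular operads that are equivalent to strict ones.
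\end{abstract}

\section*{Introduction}

An operad is categorified by replacing its sets of operations with categories and its laws with isomorphisms. One then looks for a finite list of conditions that makes these isomorphisms coherent. Do\v sen and Petri\'c \cite{DP} found such a list for non-symmetric operads. Curien and Obradovi\'c \cite{CO} found one for cyclic operads, proved coherence by reduction to \cite{DP}, and proposed the modular operads of Getzler and Kapranov \cite{GK} as a further case to study.

Several later results bear on this question. Curien and Laplante-Anfossi \cite{CL} gave a topological proof of the non-unital theorem of \cite{DP}. Malkiewich and Ponto \cite{MP} proved coherence for bicategories with shadows, where the graphs involved are directed lines and circles. Ward \cite{Wa}, Batanin, Markl and Obradovi\'c \cite{BMO}, and Kaufmann and Ward \cite{KW} used polytopes to construct differential graded resolutions of the theory of non-unital modular operads. Unbiased weak modular operads, in which a composite is given for every graph, appear in the work of M\"uller and Woike \cite{MW} and, $\infty$-categorically, of Steinebrunner \cite{St}. To our knowledge, no finite axiomatization of weak unital modular operads with a coherence theorem has been given.

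In this paper we give one, with all laws relaxed, including equivariance. Our conditions are indexed by small graphs: two involve one edge, six involve two edges, eleven involve three edges, and one concerns units. Without units, the conditions indexed by trees are the involution, hexagon, pentagon and decagon of \cite{CO}.

The coherence theorem cannot say that all diagrams commute, because graphs have automorphisms. This already matters for trees: the statement in \cite[\S2.2.3]{CO} places no restriction on operations with one entry, and Example \ref{counter} shows that some restriction is necessary. Units bring a second difficulty. Contracting a unit produces a loop without vertices, a known source of trouble for strict modular operads (see Raynor \cite{Ra}). Theorem \ref{main} accounts for both phenomena. It says that \emph{two canonical arrows agree in all categorified modular operads exactly when they induce the same morphism of graphs, once units have been erased}. In particular, in the one-coloured case the free contracted unit has exactly two automorphisms.

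The proof consists of two reductions, and uses no earlier coherence theorem. The first removes the order in which edges are contracted. Its idea, to cover the ways of composing a graph by the total orders on its edges, is the one used in the linear setting in \cite{KW}. The second removes units. It adapts to graphs the cancellation argument by which Kelly \cite{Ke} reduced Mac Lane's unit axioms to one triangle. Treating all the composites of a graph as one object, defined up to unique isomorphism, is the method of cliques, as used in \cite{MP}.

As an application we settle the strictification problem (Theorem \ref{strict}). A categorified cyclic operad is equivalent to a strict one if and only if the commutator $\gamma_{f,f}$ is the identity for every operation $f$ with one entry. For modular operads there is also an exact criterion, and it cannot be tested on graphs with a bounded number of vertices.

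\paragraph{Layout.} Section \ref{s1} fixes the language of strict operads, collections and graphs. Section \ref{s2} contains the definition, the coherence theorem and its proof. Section \ref{s3} returns to the setting of \cite{CO} and proves the independence of twelve of the conditions. Section \ref{s4} treats strictification, and Section \ref{s5} gives an example built from profunctors.

\paragraph{Notation and conventions.} We fix a set of colours with an involution, called duality. $\Bij$ is the groupoid of finite coloured sets and colour-preserving bijections. The setting of \cite{CO} is that of one colour, and so are all our examples. A pair $e=(x,y)$ along which we glue always consists of elements of dual colours, and $\bar e=(y,x)$. The full subgroupoid of $\Bij$ on the two-element sets with dual colours is $\cU$. Composition of morphisms is written $\psi\cdot\phi$, and $\circ$ is reserved for operadic composition. All categories are small relative to a suitable universe.

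\section{Modular operads and graphs}\label{s1}

\subsection{Strict modular operads}

\begin{defn}\label{strictdef}
A \emph{strict modular operad} is a functor $\cC:\Bij^{op}\to\mathbf{Cat}$, whose action is written $f\mapsto f^\sigma$, together with objects $I_U\in\cC(U)$ for $U\in\cU$, and functors
\[
\circ_{(x,y)}:\cC(X)\times\cC(Y)\to\cC((X\setminus x)\cup(Y\setminus y)),\qquad
\xi_{(x,y)}:\cC(X)\to\cC(X\setminus\{x,y\}).
\]
The first is defined when the union is disjoint, and the second when $x\neq y$. These data commute with the action of bijections. They satisfy the following laws, on objects and on morphisms, whenever both sides are defined:
\begin{gather*}
f\circ_e g=g\circ_{\bar e}f,\qquad \xi_ef=\xi_{\bar e}f,\qquad (f\circ_ag)\circ_bh=f\circ_a(g\circ_bh),\\
\xi_b(f\circ_ag)=(\xi_bf)\circ_ag,\qquad \xi_b(f\circ_ag)=\xi_a(f\circ_bg),\qquad \xi_b\xi_af=\xi_a\xi_bf,\\
f\circ_{(x,y)}I_{\{y,z\}}=f^\sigma,\quad\text{where $\sigma$ renames $x$ to $z$.}
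\end{gather*}
Omitting $\xi$ gives \emph{cyclic} operads, and omitting $I$ gives the \emph{non-unital} variants.
\end{defn}

\subsection{Collections}

A \emph{collection} is a category $\cE$ with a functor $\partial:\cE\to\Bij$. Its objects are \emph{operations}, and the elements of $\partial f$ are the \emph{entries} of $f$. A map of collections is a functor commuting with $\partial$.

A functor $\cC:\Bij^{op}\to\mathbf{Cat}$ gives a collection $\int\cC$. A morphism from $f\in\cC(X)$ to $g\in\cC(Y)$ is a bijection $\sigma:X\to Y$ together with a morphism $f\to g^\sigma$ of $\cC(X)$. We call it a \emph{relabelling} if the latter is an identity.

\subsection{Graphs}

An \emph{$\cE$-graph} $G$ consists of a finite non-empty set of vertices, an operation $f_v$ for each vertex $v$, and an involution on the set $\coprod_v\partial f_v$ of \emph{half-edges}. The fixed points are the \emph{legs}. The other orbits are the \emph{edges}, and an \emph{oriented edge} is such an orbit written as a pair $(x,y)$. Loops and multiple edges are allowed. Our graphs are connected, and in the cyclic case they are trees.

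A morphism $\varphi:G\to G'$ is a bijection of vertices together with morphisms $\varphi_v:f_v\to f'_{\varphi v}$, such that the induced bijection of half-edges commutes with the involutions. The \emph{shape} of $G$ is its underlying multigraph, without legs. A connected set of edges \emph{spans} the subgraph formed by these edges and their end vertices, in which all other half-edges are legs.

\section{Categorified modular operads}\label{s2}

We treat the unital modular case. For the three other variants, delete everything that mentions $\xi$ or $I$, as appropriate. The proofs are unchanged.

\subsection{The definition and first properties}

We give the definition in two steps, since the conditions on three edges use an abbreviation justified by the conditions on two edges.

\begin{defn}\label{pre}
A \emph{premodular structure} on a collection $\cE$ consists of the following.
\begin{itemize}
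\item Functors $(f,g,e)\mapsto f\circ_eg$, $(f,e)\mapsto\xi_ef$ and $U\mapsto I_U$ with values in $\cE$. Here $e=(x,y)$ lies in $\partial f\times\partial g$ in the first case and is a pair of distinct entries of $f$ in the second. The morphisms of these two domains are the (pairs of) morphisms of $\cE$ that preserve the chosen entries, and the third domain is $\cU$. We require $\partial I_U=U$, and we are given natural bijections, treated as identifications,
\[
\partial(f\circ_eg)=(\partial f\setminus x)+(\partial g\setminus y),\qquad \partial(\xi_ef)=\partial f\setminus\{x,y\}.
\]
\item Natural isomorphisms, called \emph{structure isomorphisms},
\begin{align*}
\gamma_{f,g}&:f\circ_eg\to g\circ_{\bar e}f,\\
\delta_e&:\xi_ef\to\xi_{\bar e}f,\\
\beta_{f,g,h}&:(f\circ_ag)\circ_bh\to f\circ_a(g\circ_bh)&&\text{($b$ goes from $g$ to $h$)},\\
\lambda_{a,b}&:\xi_b(f\circ_ag)\to(\xi_bf)\circ_ag&&\text{($b$ is a loop at $f$)},\\
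\tau_{a,b}&:\xi_b(f\circ_ag)\to\xi_a(f\circ_bg)&&\text{($b$ goes from $f$ to $g$)},\\
\chi_{a,b}&:\xi_b\xi_af\to\xi_a\xi_bf,\\
\iota_f&:f\circ_{(x,y)}I_{\{y,z\}}\to f.
\end{align*}
They leave all entries unchanged, except that $\iota_f$ sends $z$ to $x$.
\end{itemize}
These data satisfy eight conditions:
\begin{align*}
&\ax{$\gamma$-involution}&&\gamma_{g,f}\cdot\gamma_{f,g}=1,\\
&\ax{$\delta$-involution}&&\delta_{\bar e}\cdot\delta_e=1,\\
&\ax{$\beta\gamma$-hexagon}&&\beta_{h,g,f}\cdot(\gamma_{g,h}\circ1)\cdot\gamma_{f,g\circ h}\cdot\beta_{f,g,h}=\gamma_{g\circ f,h}\cdot(\gamma_{f,g}\circ1),\\
&\ax{$\lambda\delta$-square}&&\lambda_{a,\bar b}\cdot\delta_b=(\delta_b\circ1)\cdot\lambda_{a,b},\\
&\ax{$\tau$-involution}&&\tau_{b,a}\cdot\tau_{a,b}=1,\\
&\ax{$\tau\gamma\delta$-hexagon}&&\tau_{\bar a,\bar b}\cdot\delta_b\cdot\xi_b\gamma=\delta_a\cdot\xi_a\gamma\cdot\tau_{a,b},\\
&\ax{$\chi$-involution}&&\chi_{b,a}\cdot\chi_{a,b}=1,\\
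&\ax{$\chi\delta$-square}&&\chi_{\bar a,b}\cdot\xi_b\delta_a=\delta_a\cdot\chi_{a,b}.
\end{align*}
\end{defn}

Let $e$ be an oriented edge of an $\cE$-graph $G$, from $v$ to $w$. The \emph{contraction} $G/e$ replaces $e$ and its ends by one vertex, decorated by $f_v\circ_ef_w$ if $v\ne w$ and by $\xi_ef_v$ if $v=w$. A morphism $\varphi:G\to G'$ induces $\varphi/e:G/e\to G'/\varphi e$, functorially. For a list $p=e_1\cdots e_k$ of distinct edges, each with an orientation, we put $G/p=G/e_1/\cdots/e_k$. We name the half-edges of $G/p$ by those of $G$, and its vertices by the sets of vertices that have been merged. Thus $G/ab=G/ba$ if $a$ and $b$ are \emph{disjoint}, that is, have no common vertex.

The isomorphisms $\gamma$ and $\delta$ give a natural isomorphism $\rho_e:G/e\to G/\bar e$, the \emph{reversal}, with $\rho_{\bar e}\cdot\rho_e=1$.

\begin{lem}\label{exchange}
For distinct edges $a,b$ with any orientations, there are natural isomorphisms $\theta_{a,b}=\theta^G_{a,b}:G/ab\to G/ba$, called \emph{exchanges}, such that:
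\begin{enumerate}
\item $\theta_{a,b}=1$ if $a$ and $b$ are disjoint;
\item $\theta_{a,b}$ is given by $\beta$, $\lambda$, $\tau$ or $\chi$ at the new vertex, and by identities elsewhere, if $a$ and $b$ are placed as in Definition \ref{pre};
\item $\theta_{b,a}\cdot\theta_{a,b}=1$, and the exchanges commute with the reversals of $a$ and of $b$.
\end{enumerate}
\end{lem}

\begin{proof}
For disjoint edges, (1) defines $\theta$ and (3) is immediate. Suppose that $a$ and $b$ meet. Their reversals are involutive, and commute by naturality. So the four graphs obtained from $G/ab$ by changing orientations are identified by unique composites of reversals. The same holds for $G/ba$.

The edges $a,b$ span a path, an edge with a loop, a double edge, or two loops. Accordingly, there are $2$ instances of $\beta$, $2$ of $\lambda$, $4$ of $\tau$, or $8$ of $\chi$ that link these two families of graphs, in one direction or the other. It suffices to see that all the instances give the same identification of the two families. For $\beta$ and $\lambda$, this is \ax{$\beta\gamma$-hexagon} and \ax{$\lambda\delta$-square}. The instances of $\tau$ are connected by the substitutions $(a,b)\mapsto(b,a)$ and $(a,b)\mapsto(\bar a,\bar b)$, and those of $\chi$ by $(a,b)\mapsto(b,a)$ and $(a,b)\mapsto(\bar a,b)$. The last four conditions say that these substitutions preserve the identification.
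\end{proof}

\begin{defn}\label{cat}
A \emph{categorified modular operad} is a collection with a premodular structure that satisfies the following conditions.
\begin{itemize}
\item \ax{$K$-polygon}, for each connected shape $K$ with three edges $a,b,c$. For every $\cE$-graph $G$ of shape $K$,
\begin{equation}\label{YB}
(\theta_{b,c}/a)\cdot\theta^{G/b}_{a,c}\cdot(\theta_{a,b}/c)=\theta^{G/c}_{a,b}\cdot(\theta_{a,c}/b)\cdot\theta^{G/a}_{b,c}\;:\;G/abc\to G/cba.
\end{equation}
\item \ax{triangle}. With $I=I_{\{y,z\}}$,
\[
(1_f\circ(\iota_g\cdot\gamma_{I,g}))\cdot\beta_{f,I,g}=\iota_f\circ1_g\;:\;(f\circ_{(x,y)}I)\circ_{(z,t)}g\to f\circ_{(x,t)}g.
\]
\end{itemize}
\end{defn}

Equation \eqref{YB} says that the cycle of exchanges through the six orders of $a,b,c$ is the identity. By Lemma \ref{exchange}(3), it does not depend on how the edges are named or oriented. So there is one equation for each of the following eleven shapes.
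\begin{center}
\begin{tabular}{cl}
\toprule
vertices & shapes\\
\midrule
4 & the path; the star\\
3 & the $3$-cycle; a double edge with a pendant edge;\\
  & a path with a loop at an end; a path with a loop in the middle\\
2 & a triple edge; a double edge with a loop;\\
  & an edge with two loops at one end; an edge with a loop at each end\\
1 & three loops\\
\bottomrule
\end{tabular}
\end{center}
For the path, oriented from end to end, one exchange is an identity and \eqref{YB} is the pentagon for $\beta$. For the star, orient $a$ towards the centre and $b,c$ away from it. Then $\theta_{b,c}=\gamma\cdot\beta\cdot(\gamma\circ1)$, and \eqref{YB} is the decagon of \cite[Definition 2.1]{CO}. For the triple edge, it reads
\[
\xi_a\tau_{b,c}\cdot\chi_{a,c}\cdot\xi_c\tau_{a,b}=\chi_{a,b}\cdot\xi_b\tau_{a,c}\cdot\chi_{b,c}.
\]

A categorified cyclic operad in the sense of \cite[Definition 2.1]{CO} is a functor $\cC:\Bij^{op}\to\mathbf{Cat}$ with compositions as in Definition \ref{strictdef} and natural isomorphisms $\beta,\gamma$. These data commute strictly with bijections and satisfy the involution, hexagon, pentagon and decagon.

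\begin{lem}\label{total}
If $\cC$ is such an operad, then $\int\cC$ is a non-unital categorified cyclic operad in our sense. If $\cC$ is a strict operad, then $\int\cC$ is a categorified operad of the same kind, whose structure isomorphisms are relabellings. In both cases the operations preserve relabellings.
\end{lem}

\begin{proof}
By strict equivariance, the operations are functors on $\int\cC$, and the structure isomorphisms are natural, on the full subcategories of arguments where they are defined. Every tuple of arguments can be relabelled into these subcategories. We extend $\circ_e$ by choosing such a relabelling whenever entries clash. The natural isomorphisms then extend uniquely. Each instance of a condition is isomorphic to one with pairwise disjoint sets of entries, where it holds by assumption.
\end{proof}

\begin{rem}
Relaxed equivariance is built into Definition \ref{pre}. Indeed, $\int\cC$ also makes sense for a pseudofunctor $\cC$, and equivariance isomorphisms that respect identities and composition of bijections make $\circ_e$ and $\xi_e$ functors on it. Moreover, $\partial$ need not be a fibration. Operations may therefore carry further data preserved by morphisms, such as a genus or a cyclic order of the entries. So genus-graded modular operads and non-symmetric cyclic operads are covered as they stand.
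\end{rem}

\begin{example}\label{smc}
Let $\mathcal M$ be a symmetric monoidal category. On $\Bij\times\mathcal M$, let $\circ_e$ be the tensor product, let $\xi_e$ act as the identity on $\mathcal M$, and let $I_U$ be the monoidal unit. Take the usual $\beta,\gamma,\iota$, and identities for $\delta,\lambda,\tau,\chi$. All the conditions hold by Mac Lane's theorem \cite{ML}.
\end{example}

\subsection{Canonical arrows and the coherence theorem}

\subsubsection{The syntax}
Let $\cS$ be a collection. \emph{Object terms} over $\cS$ are given by
\[
W::=\underline f\ \mid\ I_U\ \mid\ W\circ_eW\ \mid\ \xi_eW\qquad(f\in\cS,\ U\in\cU),
\]
with sets of entries $\partial W$ as in Definition \ref{pre}. The \emph{generating arrow terms} are $\underline\phi$ for a morphism $\phi$ of $\cS$, $I_\sigma$ for a morphism $\sigma$ of $\cU$, and the instances at object terms of the structure isomorphisms and their inverses. \emph{Arrow terms} are built from these and from identities by composition, $\circ_e$ and $\xi_e$. Each arrow term $\Phi:W\to W'$ induces a bijection $\partial\Phi:\partial W\to\partial W'$.

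A map of collections from $\cS$ to a categorified modular operad $\cE$ gives, by recursion, \emph{interpretations} $\sem W$ and $\sem\Phi$ in $\cE$. The morphisms $\sem\Phi$ are the \emph{canonical arrows}.

\subsubsection{The interpretation in graphs}
A \emph{marked graph} over $\cS$ is an $(\cS+\cU)$-graph. Vertices decorated in $\cS$ are \emph{black}, and the others are \emph{white}. Let $v$ be a white vertex of a graph $G$ with at least two vertices. We \emph{erase} $v$ to get a graph $G\setminus v$ as follows. If both half-edges of $v$ lie on edges, their partners are paired with each other. If one is a leg, the partner of the other becomes a leg in its place.

The \emph{reduction} $\overline G$ of a graph with a black vertex is obtained by erasing all its white vertices. A graph without black vertices is a line or a circle, and has a set $O(G)$ of two directions. At each vertex, a half-edge determines the direction that leaves the vertex through it. This identifies the half-edges of every vertex with $O(G)$, and makes $O(G)$ an object of $\cU$. In this case $\overline G$ has one white vertex, decorated by $O(G)$, with no edge for a line and with one loop for a circle. Reduction is a functor, and $\overline{G\setminus v}=\overline G$ canonically. A marked graph is \emph{reduced} if it has no white vertex or has only one vertex.

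Let $\Gr(\cS)$ be the collection whose operations are the marked graphs, with their legs as entries, and whose morphisms $G\to G'$ are the morphisms $\overline G\to\overline{G'}$. To describe these differently, realize $G$ as a one-dimensional space in which legs have free ends and white vertices are ordinary points. A morphism is then an isotopy class of homeomorphisms preserving black vertices, free ends and colours, together with a compatible morphism of $\cS$ at each black vertex. Such classes can be glued along legs, so pairing legs defines functors $\circ_e$ and $\xi_e$. Let $I_U$ be a single white vertex.

The structure isomorphisms other than $\iota$ are the tautological isomorphisms of marked graphs, so all the conditions that do not involve $\iota$ hold. We take for $\iota$ the identification $\overline G=\overline{G\setminus v}$. Both sides of \ax{triangle} are then this identification. Hence $\Gr(\cS)$ is a categorified modular operad. We write $|W|$ and $|\Phi|$ for the interpretation in $\Gr(\cS)$ that sends $f\in\cS$ to a single black vertex.

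\subsubsection{The coherence theorem}

\begin{thm}[Coherence Theorem]\label{main}
Let $\cS$ be a collection, and let $W,W'$ be object terms over $\cS$.
\begin{enumerate}
\item Two arrow terms $\Phi,\Psi:W\to W'$ satisfy $\sem\Phi=\sem\Psi$ for every categorified modular operad $\cE$ and every map $\cS\to\cE$ if and only if $|\Phi|=|\Psi|$.
\item Every morphism $|W|\to|W'|$ of $\Gr(\cS)$ has the form $|\Phi|$.
\end{enumerate}
The same holds for cyclic operads and for the non-unital variants.
\end{thm}

In other words, the free categorified modular operad on $\cS$ is equivalent to $\Gr(\cS)$. For the rest of this section we fix a categorified modular operad $\cE$.

\subsection{The first reduction: forgetting the order of contractions}

A \emph{schedule} of an $\cE$-graph $G$ is a list $s$ of all its edges, each with an orientation. The graph $G/s$ has one vertex and no edges, and we identify it with its decoration. A \emph{move} is an isomorphism of one of the forms
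\[
\rho^{G/p}_e/q:G/peq\to G/p\bar eq,\qquad \theta^{G/p}_{a,b}/q:G/pabq\to G/pbaq,
\]
where the lists shown are schedules.

\begin{lem}\label{moves}
Any two schedules of $G$ are connected by a sequence of moves, and all such sequences have the same composite.
\end{lem}

\begin{proof}
Let $G$ have $n$ edges. The group $(\mathbb Z/2)^n\rtimes\mathbb S_n$ acts freely and transitively on the schedules. It is generated by the reversals $r_i$ at position $i$ and the transpositions $t_i$ of positions $i$ and $i+1$. A complete set of relations is the following: generators acting on disjoint sets of positions commute, and
\[
r_i^2=t_i^2=1,\qquad t_ir_i=r_{i+1}t_i,\qquad t_it_{i+1}t_i=t_{i+1}t_it_{i+1}.
\]
It suffices to check that the moves satisfy these relations.

Moves at disjoint positions commute, because the one further along the list is natural with respect to the other. The next relations hold by the involutivity of $\rho$ and by Lemma \ref{exchange}(3). The braid relation follows from \eqref{YB} for three edges $a,b,c$ of some $G/p$. If these edges form a connected set, \eqref{YB} is the polygon of the subgraph they span. Otherwise one of them, say $c$, is disjoint from the other two. Then the four exchanges involving $c$ are identities, and $\theta_{a,b}/c$ equals the exchange of $a$ and $b$ in $G/pc$.
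\end{proof}

\begin{prop}\label{eval}
There is a functor $\ev$ from $\cE$-graphs to $\cE$, which sends a graph without edges to its decoration, and there are natural isomorphisms $\kappa_p:\ev(G/p)\to\ev(G)$ such that
\begin{equation}\label{kappa}
\kappa_{pq}=\kappa_p\cdot\kappa_q,\qquad \kappa_{\bar e}\cdot\ev(\rho_e)=\kappa_e,\qquad \kappa_{ba}\cdot\ev(\theta_{a,b})=\kappa_{ab}.
\end{equation}
\end{prop}

\begin{proof}
Choose a schedule $s_G$ for each $G$, and put $\ev(G)=G/s_G$. For a schedule $s$, let $\kappa_s:G/s\to\ev(G)$ be the composite of moves given by Lemma \ref{moves}. For $\varphi:G\to G'$, put
\[
\ev(\varphi)=\kappa_{\varphi s}\cdot(\varphi/s)\cdot\kappa_s^{-1}.
\]
Since moves are natural, this does not depend on $s$, and so it is functorial. For an arbitrary list $p$, put $\kappa_p=\kappa^G_{ps}\cdot(\kappa^{G/p}_s)^{-1}$, where $s$ is a schedule of $G/p$. This does not depend on $s$, because moves of $G/p$ are moves of $G$. Naturality and \eqref{kappa} follow by completing the lists to schedules and applying these definitions.
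\end{proof}

\subsection{The second reduction: erasing the units}

A \emph{unit vertex} of an $\cE$-graph is a vertex $v$ decorated by some $I_{\{y,z\}}$. Suppose that $G$ has at least two vertices, so that $G\setminus v$ is defined as before, and suppose that $y$ lies on an edge $e=(x,y)$. Then $\iota$ gives an isomorphism of $\cE$-graphs $\iota_e:G/e\to G\setminus v$. We put
\[
u_y=\ev(\iota_e)\cdot\kappa_e^{-1}:\ev(G)\to\ev(G\setminus v).
\]
We shall use three facts.
\begin{itemize}
\item[(N)] If the component of $\varphi:G\to G'$ at $v$ has the form $I_\sigma$, then $u_{\varphi y}\cdot\ev(\varphi)=\ev(\varphi\setminus v)\cdot u_y$. This is the naturality of $\iota$ and $\kappa$.
\item[(T)] If $y$ and $z$ are paired with half-edges $x$ and $t$ of two \emph{different} vertices, then $u_y=u_z$. Indeed, put $a=(x,y)$, $b=(z,t)$ and $d=(x,t)$. By Proposition \ref{eval},
\[
u_y\cdot\kappa_{ab}=\kappa_d\cdot\ev(\iota_a/b),\qquad
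u_z\cdot\kappa_{ab}=\kappa_d\cdot\ev\bigl(((\iota_{\bar b}\cdot\rho_b)/a)\cdot\theta_{a,b}\bigr),
\]
and the two arguments of $\ev$ agree by \ax{triangle}.
\item[(C)] If $\phi_0,\psi_0:f\to f'$ induce the same bijection of entries and $\phi_0\circ_e1_{I_U}=\psi_0\circ_e1_{I_U}$, then $\phi_0=\psi_0$. This holds because $\iota$ is a natural isomorphism.
\end{itemize}

\begin{lem}\label{local}
If the edge $a$ is not incident to $v$, then
\[
u_y\cdot\kappa_a=\kappa_a\cdot u_y:\ev(G/a)\to\ev(G\setminus v).
\]
\end{lem}

\begin{proof}
Consider the morphisms $\phi=(\iota_e/a)\cdot\theta_{a,e}$ and $\psi=\iota_e^{G/a}$ from $G/ae$ to $(G\setminus v)/a$. By Proposition \ref{eval},
\[
u_y\cdot\kappa_a\cdot\kappa_e=\kappa_a\cdot\ev(\phi),\qquad \kappa_a\cdot u_y\cdot\kappa_e=\kappa_a\cdot\ev(\psi).
\]
So the claim is equivalent to $\ev(\phi)=\ev(\psi)$. If $a$ and $e$ are disjoint, then $\phi=\psi$ and we are done.

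Otherwise, $\phi$ and $\psi$ are identities except at one vertex. Their components $\phi_0,\psi_0$ there depend only on the subgraph $H$ spanned by $a$ and $e$. In $H$, the half-edge $z$ is a leg. Attach a new unit vertex at $z$, and call the result $H^+$. By (T), $u_y=u_z$ both in $H^+$ and in $H^+/a$. The edge containing $z$ is disjoint from $a$, so $u_z$ commutes with $\kappa_a$ by the first case. Hence the claim holds for $H^+$. This means that $\phi_0\circ1=\psi_0\circ1$, where the composition is along the new edge. By (C), $\phi_0=\psi_0$, and therefore $\phi=\psi$ for $G$.
\end{proof}

\begin{lem}\label{commute}
\begin{enumerate}
\item The morphism $u_y$ depends only on $v$. We denote it by $u_v$.
\item If $v\neq v'$ are unit vertices of a graph with at least three vertices, then $u_v\cdot u_{v'}=u_{v'}\cdot u_v$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y'$ be a half-edge of a unit vertex $v'\ne v$, lying on an edge $e'=(x',y')$ that is not incident to $v$. Then $u_y$ commutes with $\kappa_{e'}$ by Lemma \ref{local}, and with $\ev(\iota_{e'})$ by (N). Hence
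\begin{equation}\label{uu}
u_y\cdot u_{y'}=u_{y'}\cdot u_y.
\end{equation}

(1) By (T), it remains to treat the case where both $y$ and $z$ are joined to the same vertex $w$. Insert a new unit vertex $v'$ in the edge containing $z$. This gives a graph $G^+$ with $G^+\setminus v'=G$. Let $y'$ be the half-edge of $v'$ joined to $w$. Fact (T) applies to $v$ in $G^+$, so \eqref{uu} gives
\[
u_y^G\cdot u_{y'}=u_{y'}\cdot u_y^{G^+}=u_{y'}\cdot u_z^{G^+}=u_z^G\cdot u_{y'}.
\]
Now cancel $u_{y'}$.

(2) By connectedness, one of the two vertices, say $v'$, is joined to a third vertex. Apply \eqref{uu} to such an edge.
\end{proof}

A graph made only of units needs one more fact, since one of its vertices must survive. Let $e=(y',y)$ join distinct unit vertices $v'$ and $v$, with half-edges $\{y',z'\}$ and $\{y,z\}$. Let $j:G\setminus v\to G\setminus v'$ send $v'$ to $v$ by $I_\sigma$, where $\sigma(y')=z$ and $\sigma(z')=y$, and be the identity elsewhere.

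\begin{lem}\label{last}
We have $\ev(j)\cdot u_v=u_{v'}$.
\end{lem}

\begin{proof}
Precomposing with $\kappa_e$ turns the claim into $\ev(j\cdot\iota_e)=\ev(\iota_{\bar e}\cdot\rho_e)$. These two morphisms of graphs are identities except at one vertex, where their components $\phi_0,\psi_0$ depend only on the subgraph $H$ spanned by $e$. Attach a new unit vertex to $H$ at $z'$. In the resulting graph with three vertices, (N) and Lemma \ref{commute}(2) give
\[
u_v\cdot\ev(j)\cdot u_v=u_{v'}\cdot u_v=u_v\cdot u_{v'}.
\]
Cancelling $u_v$ on the left proves the claim for this graph. So $\phi_0\circ1=\psi_0\circ1$, and (C) gives $\phi_0=\psi_0$.
\end{proof}

Given a map $\cS\to\cE$, we regard a marked graph as an $\cE$-graph by applying this map at black vertices and $U\mapsto I_U$ at white vertices.

\begin{prop}\label{reduce}
There are isomorphisms $u_G:\ev(G)\to\ev(\overline G)$, natural for morphisms of marked graphs, such that $u_G=u_{G\setminus v}\cdot u_v$ whenever a white vertex $v$ can be erased.
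\end{prop}

\begin{proof}
Order the white vertices. If $G$ has a black vertex, let $u_G$ be the composite of the $u_v$ in this order. By Lemma \ref{commute}(2), transposing two consecutive vertices does not change it.

If $G$ has no black vertex, erase all vertices but the last, and identify the half-edges of the last one with $O(G)$. Transposing two consecutive erased vertices again changes nothing. Transposing the last two vertices changes nothing by Lemma \ref{last}, since $j$ preserves directions.

So $u_G$ does not depend on the order. The formula follows by putting $v$ first, and naturality follows from (N).
\end{proof}

\subsection{The proof of the coherence theorem}

The edges of $|W|$ correspond to the occurrences of $\circ$ and $\xi$ in $W$. Call a schedule \emph{adapted} to $W$ if it orients the edges as $W$ does and lists each edge after those occurring in its arguments. For such a schedule $s$ we have $|W|/s=\sem W$.

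Two adapted schedules are linear extensions of the same partial order, so they differ by transpositions of consecutive incomparable edges. Such edges belong to disjoint subterms, and so they are disjoint at the stage where they are contracted. The corresponding moves are identities. Thus
\[
\eta_W=u_{|W|}\cdot\kappa_s:\sem W\to\ev\bigl(\overline{|W|}\bigr)
\]
does not depend on the adapted schedule $s$.

\begin{proof}[Proof of Theorem \ref{main}]
(1) The condition $|\Phi|=|\Psi|$ is necessary, because $\Gr(\cS)$ is a categorified modular operad. For sufficiency, we show that every $\Phi:W\to W'$ satisfies
\begin{equation}\label{key}
\eta_{W'}\cdot\sem\Phi=\ev(|\Phi|)\cdot\eta_W.
\end{equation}
This equation is stable under composition and inversion. By the functoriality of $\circ_e$ and $\xi_e$, in $\cE$ and in $\Gr(\cS)$, we may therefore assume that $\Phi$ applies one generator, not an inverse, to one subterm of $W$. Put $G=|W|$.

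\begin{itemize}
\item Suppose that the generator is $\underline\phi$ or $I_\sigma$. It defines a morphism of marked graphs $\varphi:G\to|W'|$ whose reduction is $|\Phi|$. If $s$ is adapted to $W$, then $\varphi s$ is adapted to $W'$ and $\sem\Phi=\varphi/s$. So \eqref{key} is the naturality of $\kappa_s$ and $u_G$.

\item Suppose that the generator is $\gamma,\delta,\beta,\lambda,\tau$ or $\chi$. Identify $|W'|$ with $G$, so that $|\Phi|=1$. Choose an adapted schedule that lists first the edges in the arguments of the generator, then its own one or two edges, and then the others. The morphism $\sem\Phi$ is a move from this schedule to one adapted to $W'$. So \eqref{key} holds by the definition of $\kappa$.

\item Suppose that the generator is $\iota:V\circ_eI_U\to V$. Let $v$ be its white vertex, so that $|W'|=G\setminus v$. Choose an adapted schedule $peq$, where $p$ lists the edges of $V$. Let $q'$ be the image of $q$ under $\iota_e$. Then $pq'$ is adapted to $W'$, and $\sem\Phi=\iota_e^{G/p}/q$. No edge of $p$ is incident to $v$, so Proposition \ref{eval} and Lemma \ref{local} give
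\[
\kappa_{pq'}\cdot\sem\Phi=\kappa_p\cdot\ev(\iota_e)\cdot\kappa_q=\kappa_p\cdot u_v\cdot\kappa_{eq}=u_v\cdot\kappa_{peq}.
\]
Composing with $u_{G\setminus v}$ gives \eqref{key}, by Proposition \ref{reduce}.
\end{itemize}

(2) Every schedule of a marked graph spells out an object term. By its construction, every move is the interpretation of an invertible arrow term that induces the tautological isomorphism of graphs. A white vertex that can be erased is removed by moving to a schedule whose first edge points to it and then applying $\iota$. So we may assume that $|W|$ and $|W'|$ are reduced. The given morphism is then a morphism of marked graphs. Substituting its components for the leaves of $W$ gives an arrow term from $W$ to the term of some schedule of $|W'|$, and moves lead from there to $W'$.
\end{proof}

\section{Sharpness of the coherence theorem}\label{s3}

\subsection{The cyclic case}

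The syntax of \cite[\S2.2.1]{CO} has object terms $\mathcal W^\sigma$ for the action of bijections. Besides $\beta$ and $\gamma$, it has arrow terms $\varepsilon_1:\underline f^{\,\sigma}\to\underline{f^\sigma}$, and arrow terms $\varepsilon_2,\varepsilon_3,\varepsilon_4$ that express the two action laws and equivariance. All the $\varepsilon_i$ are interpreted as identities.

Let $\cC$ be a categorified cyclic operad in the sense of \cite{CO}, and let $\cS\subseteq\int\cC$ be the subcategory of relabellings. We translate this syntax into ours by dropping the term former $(-)^\sigma$, sending $\varepsilon_1$ to a relabelling, and sending the other $\varepsilon_i$ to identities. An object term of type $X$ then has a tree with legs labelled by $X$. An arrow term induces an isomorphism of such trees, that is, compatible bijections of vertices and of half-edges preserving the labels.

\begin{cor}\label{cyclic}
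Two parallel arrow terms of \cite{CO} have the same interpretation in $\cC(X)$ if they induce the same isomorphism of trees. This is automatic if at most one vertex of the tree has exactly one entry, and in particular if $\cC$ is constant-free.
\end{cor}

\begin{proof}
By induction and Lemma \ref{total}, the interpretation of an object term is a relabelling of the interpretation of its translation, and these relabellings commute with arrow terms. A morphism between two given $\cS$-graphs is determined by its effect on vertices and half-edges. So Theorem \ref{main} gives the first claim.

For the second, consider an automorphism of the tree that fixes the legs. It fixes every vertex that carries a leg. It also fixes the vertex with one entry, if there is one. So it fixes all the end vertices of the tree, and it is the identity.
\end{proof}

\begin{example}\label{counter}
The hypothesis cannot be dropped. Let every $\cC(X)$ be the category of finite sets, with trivial action of bijections and the cartesian product as composition. Let $g\in\cC(\{t\})$ be a set with two elements. Then $\gamma$ is an endomorphism of the term $\underline g\circ_{(t,t)}\underline g$, and its interpretation is not the identity.

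There are also examples with $X\ne\emptyset$. Let $f\in\cC(\{x,y,z\})$ be a singleton, and consider
\[
\gamma\cdot\beta\cdot(\gamma\circ1):(\underline f\circ_{(x,t)}\underline g)\circ_{(y,t)}\underline g\to(\underline f\circ_{(y,t)}\underline g)\circ_{(x,t)}\underline g.
\]
Since $f$ is fixed by the transposition of $x$ and $y$, a composite of $\varepsilon_i$'s and their inverses leads back to the source. The resulting endomorphism exchanges the two factors $g$.
\end{example}

\subsection{Independence of the polygons and the triangle}

Let $\cE_\emptyset$ be the full subcategory of operations without entries. These operations are never arguments of $\circ_e$ or $\xi_e$. So any functor $Q:\cE_\emptyset\to\mathcal D$ gives a new categorified modular operad $Q_*\cE$: replace $\cE_\emptyset$ by $\mathcal D$, and apply $Q$ to all the structure that lands in $\cE_\emptyset$. Below we regard groups as categories with one object.

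\begin{prop}\label{indep}
None of the twelve conditions of Definition \ref{cat} follows from the other nineteen conditions.
\end{prop}

\begin{proof}
For \ax{triangle}, take graded rational vector spaces in Example \ref{smc}, and multiply $\iota$ by $2^n$ in degree $n$. The triangle then fails, and no other condition involves $\iota$.

Now fix a shape $K$ with three edges. Let $\cS$ be the discrete collection with one operation for each vertex of $K$, whose entries are the half-edges at that vertex. Then $K$ is an $\cS$-graph without legs and without non-trivial automorphisms. Choose an antisymmetric integer-valued function $\omega$ on pairs of edges of $K$ that is non-zero on exactly one unordered pair. Form $Q_*\Gr(\cS)$ for the inclusion $Q:\Gr(\cS)_\emptyset\to\Gr(\cS)_\emptyset\times\mathbb Z$.

Consider an instance of $\beta,\lambda,\tau$ or $\chi$ whose source is a marked graph with reduction isomorphic to $K$. Its edges $a,b$ lie on well-defined edges $[a],[b]$ of $K$. We modify this instance by giving it the $\mathbb Z$-component $\omega([a],[b])$. Naturality is preserved, since morphisms preserve $[a]$ and $[b]$. The conditions of Definition \ref{pre} still hold, since $\omega$ is antisymmetric and ignores orientations. So does \ax{triangle}, in which $[a]=[b]$.

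In \eqref{YB}, only the three exchanges written with a superscript can be affected, since the others act on operations that have entries. When they are affected, the equation becomes
\[
\omega([a],[c])=\omega([a],[b])+\omega([b],[c]).
\]
This holds if two of $[a],[b],[c]$ coincide, and fails if they are distinct. In the latter case a subdivision of $K$ has been cut once on each edge of $K$, so the instance has shape $K$. Thus \ax{$K$-polygon} fails, and all the other polygons hold.
\end{proof}

\section{Strictification}\label{s4}

An \emph{equivalence} $F:\cE'\to\cE$ of categorified modular operads is an equivalence of categories together with natural bijections $\partial Ff\cong\partial f$ and natural isomorphisms
\[
Ff\circ_eFg\cong F(f\circ_eg),\qquad \xi_eFf\cong F\xi_ef,\qquad I_U\cong FI_U,
\]
which respect the entries and commute with the structure isomorphisms. We call $\cE$ \emph{strictifiable} if there is an equivalence $\int\cC\to\cE$ with $\cC$ strict.

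Let $\cE_0$ be the discrete collection of the operations of $\cE$. We call the arrow terms over $\cE_0$ \emph{structural}. Each of them has a formal inverse. The components of a morphism of $\cE_0$-graphs are identities. So an automorphism that fixes a vertex also fixes the half-edges of that vertex, and hence its neighbours. By connectedness,
\begin{equation}\label{free}
\text{the automorphism group of an $\cE_0$-graph acts freely on its vertices.}
\end{equation}

\begin{thm}\label{strict}
For a categorified cyclic or modular operad $\cE$, with or without units, the following are equivalent.
\begin{enumerate}
\item[(a)] $\cE$ is strictifiable.
\item[(b)] $\ev(\varphi)=1$ for every automorphism $\varphi$ of a reduced marked graph over $\cE_0$ without legs.
\end{enumerate}
In the cyclic case they are also equivalent to:
\begin{enumerate}
\item[(c)] $\gamma_{f,f}=1$ for every operation $f$ with a single entry, of self-dual colour.
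\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{key} and Theorem \ref{main}(2), condition (b) says that $\sem\Phi=1$ for every structural $\Phi:W\to W$ with $\partial W=\emptyset$.

(a)$\Rightarrow$(b). Let $F:\int\cC\to\cE$ be an equivalence. For each operation $f$ of $\cE$, choose $f'$ and an isomorphism $Ff'\cong f$. After relabelling $f'$, we may assume that this isomorphism induces the identity $\partial f'=\partial f$. Interpret terms in $\int\cC$ through $f\mapsto f'$, and write $\sem{-}'$ for this interpretation. By induction we obtain isomorphisms $F\sem W'\cong\sem W$ that commute with structural terms. By Lemma \ref{total}, $\sem\Phi'$ is a relabelling for structural $\Phi$. A relabelling of an operation without entries is an identity, which proves (b).

(b)$\Rightarrow$(a). We first claim that parallel structural terms $\Phi,\Psi$ with $\partial\Phi=\partial\Psi$ have the same interpretation. The automorphism $\varphi=|\Psi|^{-1}\cdot|\Phi|$ of a reduced graph fixes its legs. If there are no legs, then $\ev(\varphi)=1$ by (b). If there is a leg, then $\varphi=1$: this is clear for a white vertex, and follows from \eqref{free} otherwise. In both cases \eqref{key} proves the claim.

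We now follow the usual pattern of strictification (compare \cite{Po}), taking formal composites as objects and morphisms from $\cE$. Consider pairs $(W,\ell)$ of a term over $\cE_0$ and a bijection $\ell:X\to\partial W$. Identify $(W,\ell)$ with $(W',\ell')$ if there is a structural $\Phi:W\to W'$ with $\partial\Phi\cdot\ell=\ell'$. By the claim, the isomorphism $\sem\Phi$ is then unique. The objects of $\cC(X)$ are the classes of pairs. A morphism from the class of $(W,\ell)$ to that of $(V,m)$ is a morphism $\sem W\to\sem V$ inducing $m\cdot\ell^{-1}$ on entries. Morphisms given on different representatives are identified along these unique isomorphisms.

Bijections act by precomposition on $\ell$. Compositions, contractions and units are given on objects by the term formers, and on morphisms by the operations of $\cE$. They are well defined, because structural terms are closed under $\circ_e$ and $\xi_e$. They are strictly equivariant; for units this uses the terms $I_\sigma$. Each law of Definition \ref{strictdef} holds on objects, because a structure isomorphism relates its two sides. It holds on morphisms by the naturality of that isomorphism. So $\cC$ is strict.

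Choose a representative $(W,\ell)$ of each class, and send the class to $\sem W$. This defines a functor $F:\int\cC\to\cE$, which is full and faithful by construction. It is essentially surjective, since the class of $(\underline f,1)$ goes to an operation isomorphic to $f$. For its comparison isomorphisms we take the unique structural ones; they are natural by the definition of the operations on morphisms. Since $F$ sends relabellings to interpretations of structural terms, the diagrams required of an equivalence commute by the claim.

(b)$\Leftrightarrow$(c). The term $\gamma_{\underline f,\underline f}$ is structural, so (b) implies (c). Conversely, let $\varphi\ne1$ be an automorphism of a reduced tree without legs. All the vertices are black, and by \eqref{free} none is fixed. An automorphism of a finite tree fixes a vertex or reverses an edge, so $\varphi$ reverses an edge $e$. Then $\varphi^2$ fixes a vertex, and so $\varphi^2=1$. Hence the tree is isomorphic to $|W\circ_eW|$ for a term $W$ with one entry, in such a way that $\varphi$ corresponds to $|\gamma_{W,W}|$. By \eqref{key}, $\ev(\varphi)$ is conjugate to $\gamma_{\sem W,\sem W}$, which is the identity by (c).
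\end{proof}

\begin{cor}\label{positive}
Every categorified cyclic operad without operations with one entry is strictifiable. Every categorified modular operad becomes strictifiable when $\cE_\emptyset$ is replaced by the terminal category.
\end{cor}

Condition (c) tests only graphs with two vertices. No such bound exists in the modular case.

\begin{prop}
For every odd prime $p$, there is a categorified modular operad that is not strictifiable, but satisfies (b) for all graphs with fewer than $p$ vertices.
\end{prop}

\begin{proof}
Let $\cS$ be the discrete collection with one operation, which has two entries. The circle made of $p$ copies of this operation, glued head to tail, has automorphism group $\mathbb Z/p$. Since $\Gr(\cS)_\emptyset$ is a groupoid, there is a functor $Q:\Gr(\cS)_\emptyset\to\mathbb Z/p$ that is an isomorphism on this group. In $\cE=Q_*\Gr(\cS)$, a structural term inducing a non-trivial rotation of the circle is not interpreted as the identity. So $\cE$ is not strictifiable.

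Now take a reduced graph over $\cE_0$ without legs and with fewer than $p$ vertices. Its automorphism group has order less than $p$, by \eqref{free} or because the graph is a white loop. Hence the homomorphism $\ev$ from this group to $\mathbb Z/p$ is trivial.
\end{proof}

\section{Profunctors as a categorified modular operad}\label{s5}

We extend the example of \cite[\S5.1]{CO} by contractions. Let $\mathbf D$ be a small category with an involutive duality $(-)^*:\mathbf D^{op}\to\mathbf D$. The operations with entries $X$ are the functors $\mathbf D^X\to\mathbf{Set}$. Displaying only the variables being glued, we put
\begin{gather*}
F\circ_eF'=\int^{u,v}F(u)\times F'(v)\times\mathbf D[u,v^*],\qquad
\xi_eF=\int^{u,v}F(u,v)\times\mathbf D[u,v^*],\\
I(u,v)=\mathbf D[u^*,v]\cong\mathbf D[v^*,u].
\end{gather*}
By the Fubini theorem for coends, an element of $G/s$ is represented by an object at each half-edge, an element at each vertex, and a morphism $m$ at each oriented edge. A reversal replaces $m$ by $m^*$, and an exchange leaves the representative unchanged. So the nineteen conditions that do not involve units hold.

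The map $\iota$ is the co-Yoneda isomorphism. It sends $(\alpha,m,n)$ to $F(n\cdot m)(\alpha)$, where $\alpha$ is an element of $F$ and $n$ is an element of $I$. Both sides of \ax{triangle} send $(\alpha,m,n,m',\alpha')$ to the class of $(\alpha,m'\cdot n\cdot m,\alpha')$. We thus have a categorified modular operad.

If $\mathbf D$ is a group and $(-)^*$ is inversion, then $\xi I$ is the set of conjugacy classes, and the reversal of the white loop acts on it by inversion. For $\mathbf D=\mathbb Z/3$ this action is non-trivial, so the modular operad is not strictifiable. The cyclic operad of \cite[\S5.1]{CO}, whose operations have at least two entries, is strictifiable by Corollary \ref{positive}.

\section*{Conclusion and further study}

The table summarizes the results.
\begin{center}
\begin{tabular}{lcc}
\toprule
& \textsc{Cyclic} & \textsc{Modular}\\
\midrule
Conditions without units & 4 & 19\\
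Conditions with units & 5 & 20\\
Coherence & Theorem \ref{main}, Corollary \ref{cyclic} & Theorem \ref{main}\\
Strictification & Theorem \ref{strict}(c) & Theorem \ref{strict}(b)\\
\bottomrule
\end{tabular}
\end{center}
Two questions remain. We have not studied the independence of the eight conditions of Definition \ref{pre}, which we used in order to state the polygons. We have also not treated higher coherences. Without units, these are described in the linear setting by the polytopes of \cite{Wa,BMO}. It would be interesting to find cell complexes that play the same role in the presence of units, in particular for the loop without vertices.

\begin{thebibliography}{BMO}
\bibitem[BMO]{BMO} M. Batanin, M. Markl, J. Obradovi\'c, \emph{Minimal models for graph-related (hyper)operads}, J. Pure Appl. Algebra 227 (2023); arXiv:2002.06640.
\bibitem[CL]{CL} P.-L. Curien, G. Laplante-Anfossi, \emph{Topological proofs of categorical coherence}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 65 (2024); arXiv:2302.07391.
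\bibitem[CO]{CO} P.-L. Curien, J. Obradovi\'c, \emph{Categorified cyclic operads}, Appl. Categ. Structures 28 (2020). References are to the arXiv version, arXiv:1706.06788.
\bibitem[DP]{DP} K. Do\v sen, Z. Petri\'c, \emph{Weak Cat-operads}, Log. Methods Comput. Sci. 11 (2015).
\bibitem[GK]{GK} E. Getzler, M. Kapranov, \emph{Modular operads}, Compositio Math. 110 (1998).
\bibitem[KW]{KW} R. Kaufmann, B. Ward, \emph{Koszul Feynman categories}, arXiv:2108.09251.
\bibitem[Ke]{Ke} G. M. Kelly, \emph{On MacLane's conditions for coherence of natural associativities, commutativities, etc.}, J. Algebra 1 (1964).
\bibitem[ML]{ML} S. Mac Lane, \emph{Natural associativity and commutativity}, Rice Univ. Studies 49 (1963).
\bibitem[MP]{MP} C. Malkiewich, K. Ponto, \emph{Coherence for bicategories, lax functors, and shadows}, arXiv:2109.01249.
\bibitem[MW]{MW} L. M\"uller, L. Woike, \emph{Cyclic framed little disks algebras, Grothendieck--Verdier duality and handlebody group representations}, arXiv:2010.10229.
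\bibitem[Po]{Po} A. J. Power, \emph{A general coherence result}, J. Pure Appl. Algebra 57 (1989).
\bibitem[Ra]{Ra} S. Raynor, \emph{Graphical combinatorics and a distributive law for modular operads}, arXiv:1911.05914.
\bibitem[St]{St} J. Steinebrunner, \emph{2-dimensional TFTs via modular $\infty$-operads}, arXiv:2506.22104.
\bibitem[Wa]{Wa} B. Ward, \emph{Massey products for graph homology}, arXiv:1903.12055.
\end{thebibliography}

\end{document}
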